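\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Rep}[1]{\mathfrak X_{#1}}
\newcommand{\KM}[1]{\mathrm K\mathcal M_{#1}}
\newcommand{\KVar}{\mathrm K\mathbf{Var}}
\newcommand{\Bdp}[1]{\mathbf{Bdp}_{#1}}
\newcommand{\SL}{\mathrm{SL}}
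\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Finiteness of the TQFT for representation varieties]
{Finiteness of the Topological Quantum Field Theory\\ for Representation Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every complex algebraic group $G$ gives rise to a lax monoidal Topological
Quantum Field Theory (TQFT) that computes the virtual Hodge structures of
$G$-representation varieties. We prove, with no hypothesis on $G$, that the
module generated by its genus tube is finitely generated, as conjectured by
Gonz\'alez-Prieto, Logares and Mu\~noz. This gives a closed formula in the genus,
and a genuinely monoidal TQFT for surfaces with values in a product of Deligne
categories. For connected reductive groups we also determine which punctures
preserve finite generation. Finally, we show that finiteness fails in dimension
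at least three unless $G$ is finite, and that the analogue of the conjecture in
the Grothendieck ring of varieties is false.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex algebraic group and let $W$ be a closed connected manifold.
The homomorphisms $\pi_1(W)\to G$ form an algebraic variety $\Rep{G}(W)$, the
representation variety. We are interested in the class $[\Rep{G}(W)]$ of its
compactly supported cohomology in the Grothendieck ring
$R=\mathrm K\mathbf{HS}$ of polarizable rational Hodge structures. We write
$q=[\CC]$. The main case is the orientable surface $\Sigma_g$ of genus $g$,
possibly with a parabolic structure $Q$, that is, with punctures whose
holonomies lie in prescribed conjugation invariant subvarieties of $G$.

One approach to these classes is arithmetic. Hausel and Rodr\'iguez-Villegas
\cite{HRV} combined the Frobenius formula for finite groups with a theorem of
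Katz, and Bridger and Kamgarpour \cite{BK} carried out the count for connected
reductive groups with connected centre. This method gives the Deligne--Hodge
polynomial $e(X)\in\ZZ[u,v]$, which is coarser than the class in $R$, and it
needs the number of points to be polynomial. For a general group the class is
not a polynomial in $q$ (Example \ref{ex:elliptic}).

A second approach was developed by Gonz\'alez-Prieto, Logares and Mu\~noz
\cite{GLM} and in the thesis \cite{Thesis}. The main theorem of the thesis
provides, for every $G$ and every $n\geq1$, a lax monoidal TQFT $Z_G$ from the
category $\Bdp{n}$ of unoriented bordisms with basepoints to $R$-modules, such
that
\begin{equation}\label{eq:value}
 Z_G(W,A)(1)=[\Rep{G}(W)]\,[G]^{|A|-1}
\end{equation}
for every closed connected $W$ with a finite set of basepoints $A\neq\emptyset$.
To the circle it assigns the Grothendieck group $\KM{G}$ of mixed Hodge modules
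on $G$, which is infinitely generated if $\dim G>0$. However, closed orientable
surfaces only involve the submodule
\[
 \cW_G=\big\langle Z_G(L)^g\circ Z_G(D)(1)\ :\ g\geq0\big\rangle\subseteq\KM{G},
\]
where $D$ is the disc and $L$ is the torus with two holes. For $G=\SL_2(\CC)$, a
finite set of generators leads to the closed formulas of \cite{MM,Thesis}.

It was conjectured in \cite{GLM} that $\cW_G$ is finitely generated, at least for
a general class of groups. The thesis poses the same problem for a reduced
version of the theory, and asks whether $Z_G$ becomes monoidal after a change of
monoidal structure. The problem is recorded as open in \cite{GPq}, and finite
generation is taken as a hypothesis in \cite{GHV}. The evidence consists of
explicit computations for $\SL_2$ and $\mathrm{PGL}_2$ \cite{MM,Martinez}, for
the affine group of the line \cite{GLM}, and for triangular groups of small size
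\cite{HV,Vogel}. In this paper we prove the conjecture for all groups, which may
be disconnected, non-reductive or non-affine.

The paper has five sections. In Section \ref{sec:hodge} we rewrite $Z_G(L)$ as
convolution with $[G]h$, where $h\in\KM{G}$ is the class of the commutator map.
We then show that a natural quadratic form on $\KM{G}$ is anisotropic, so that
relations among the powers of $h$ can be detected on closed surfaces. These are
studied in Section \ref{sec:reductive} for families of reductive groups, and in
Section \ref{sec:general} for arbitrary groups. The outcome is our main result
(Theorem \ref{thm:main}). Let $\cP\subseteq\ZZ[q]$ be the multiplicative monoid
generated by the positive integers, $q$ and the cyclotomic polynomials. Let $A_G$
be the largest quotient of the identity component $G^\circ$ that is an abelian
variety, so that $[A_G]=1$ if $G$ is affine.

\begin{thm*}
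For every complex algebraic group $G$ there is a finite set $\cD\subseteq\cP$
such that
\[
 \prod_{d\in\cD}\big(h-[A_G]^2d^2\big)=0
\]
in the convolution algebra $\KM{G}$. In particular, $\cW_G$ is finitely
generated and, for every parabolic structure $Q$ and all $g\geq0$,
\[
 [\Rep{G}(\Sigma_g,Q)]=\sum_{d\in\cD}a_d(Q)\,\big([A_G]\,d\big)^{2g},
\]
where the $a_d(Q)$ lie in the fraction field of $R$ and do not depend on $g$.
\end{thm*}

The rest of Section \ref{sec:tqft} contains two complements. The first one removes
the word ``lax'' from the theorem of \cite{Thesis} for surfaces. By the no-go
theorems of \cite{GPq}, one has to leave the category of modules to do so.
Together with Section \ref{sec:limits}, this settles the question in all
dimensions (Theorems \ref{thm:monoidal} and \ref{thm:higher}). Let $\KK$ be an
algebraic closure of the fraction field of $R$.

\begin{thm*}
The invariant \eqref{eq:value} is computed by a symmetric monoidal functor from
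$\Bdp{n}$ to a semisimple rigid tensor category over $\KK$ with finite
dimensional morphism spaces if and only if $n\leq2$ or $G$ is finite.
\end{thm*}

The second complement explains the contrast, observed for $\SL_2(\CC)$ in
\cite{Thesis,GPss}, between punctures of Jordan type and general semisimple
punctures (Theorem \ref{thm:parabolic}).

\begin{thm*}
Let $G$ be connected and reductive, and let $\Lambda$ be a finite set of
conjugacy classes. The module generated by the genus tube and the tubes with a
puncture in $\Lambda$ is finitely generated if and only if the semisimple part of
each class in $\Lambda$ has finite order.
\end{thm*}

The TQFT was lifted to the Grothendieck ring of varieties in \cite{GPmot} and to
that of stacks in \cite{GHV}, so it is natural to ask whether the conjecture
lifts as well. It does not (Theorem \ref{thm:counter}).

\begin{thm*}
For $G=\mathfrak{sl}_4\rtimes\SL_4(\CC)$, the analogue of $\cW_G$ over the
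Grothendieck ring of varieties is not finitely generated, even after inverting
$q$ and all the $q^m-1$.
\end{thm*}

\section{Hodge modules and convolution}\label{sec:hodge}

\subsection{Review of the TQFT}

For a complex variety $S$, let $\KM{S}$ be the Grothendieck group of mixed Hodge
modules on $S$ \cite{Saito}. Given $p:X\to S$, we write
$[X]=p_!\QQ_X\in\KM{S}$, and we denote by $\int_S:\KM{S}\to R$ the direct image
with compact support. We will use the following standard facts.
\begin{itemize}
\item $\KM{S}$ is the free abelian group on the simple Hodge modules. These are
the intermediate extensions of simple polarizable variations of Hodge structure.
In particular, $\KM{S}$ is a free $\ZZ[q^{\pm1}]$-module.
\item An element of $\KM{S}$ vanishes if it vanishes on each stratum of a finite
stratification.
\item $R$ is a domain, because Mumford--Tate groups are connected.
\end{itemize}

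The multiplication $m$ of $G$ makes $\KM{G}$ an $R$-algebra under the convolution
$ff'=m_!(f\boxtimes f')$. Its unit $\delta$ is the class of $\{1\}\to G$. Let
$\varepsilon:\KM{G}\to R$ be the restriction to $1$, and let $\bar f$ be the
pullback of $f$ under inversion. By base change,
\begin{equation}\label{eq:pairing}
 \varepsilon(f\bar f')=\int_Gf\otimes f'.
\end{equation}
Let $h$, $\kappa$ and $c_\lambda$ be the classes of the commutator map $G^2\to G$,
of the squaring map $G\to G$ and of a conjugation invariant subvariety
$\lambda\subseteq G$. They are central, as is the class of any map $X\to G$ that
is equivariant for conjugation. Moreover $\bar h=h$ and $\bar\kappa=\kappa$. If
$Q$ has holonomies $\lambda_1,\dots,\lambda_r$ and $N_k$ is the non-orientable
surface with $k$ crosscaps, then
\begin{equation}\label{eq:surfaces}
 [\Rep{G}(\Sigma_g,Q)]=\varepsilon(h^gc_{\lambda_1}\cdots c_{\lambda_r}),\qquad
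 [\Rep{G}(N_k,Q)]=\varepsilon(\kappa^kc_{\lambda_1}\cdots c_{\lambda_r}).
\end{equation}

In \cite[Section 3.2]{Thesis} it is shown that $Z_G(D)(1)=\delta$, and that
$Z_G(L)$ is given by the span $G\leftarrow G^4\to G$ whose maps send
$(x,a,b,y)$ to $x$ and to $yx[a,b]y^{-1}$. On the class of an equivariant map,
the conjugation by $y$ is removed by a change of variables. Hence $Z_G(L)$ acts
on such classes as $[G]h$. In the same way, the tube $L_\lambda$ with a puncture
of holonomy $\lambda$ acts as $[G]c_\lambda$. Thus $\cW_G$ is the $R$-algebra
generated by $[G]h$.

\subsection{An anisotropy property}

The next result is a Hodge theoretic counterpart of the orthogonality relations
for perverse sheaves over finite fields \cite{Katz}.

\begin{prop}\label{prop:aniso}
If $f\in\KM{S}$ and $\int_Sf\otimes f=0$, then $f=0$.
\end{prop}

\begin{proof}
Suppose that $f=\sum m_iM_i\neq0$, where the $M_i$ are distinct simple Hodge
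modules of weights $w_i$ and all $m_i\neq0$. Let $w=\max w_i$. We compute the
multiplicity of $\QQ(-w)$ in $\int_Sf\otimes f$.

By Verdier duality, $H^k_c(S,M_i\otimes M_j)$ is dual to the space of morphisms
$M_i\to\mathbb DM_j[-k]$ of the underlying complexes. Both sheaves are perverse,
so it vanishes for $k>0$. Its weights are at most $w_i+w_j+k$. Hence only the
terms with $k=0$ and $w_i=w_j=w$ contribute. Such a term vanishes unless $M_i$
and $M_j$ have the same support.

In that case they extend simple variations $\mathbb V_i,\mathbb V_j$ of weight
$w-n$ on a smooth open subset $S'$ of the support, of dimension $n$. Intermediate
extension is fully faithful, so the morphism of Hodge structures
$H_c^{2n}(S',\mathbb V_i\otimes\mathbb V_j)\to H^0_c(S,M_i\otimes M_j)$ is
bijective. By Poincar\'e duality and a polarization of $\mathbb V_j$, its source
is dual to $H^0(S',\mathbb V_i^\vee\otimes\mathbb V_j)(w)$. Thus $\QQ(-w)$ occurs
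in it as many times as the dimension of the space of morphisms of variations
$\mathbb V_i\to\mathbb V_j$. The total multiplicity is
$\sum_{w_i=w}m_i^2\dim\operatorname{End}(\mathbb V_i)>0$.
\end{proof}

\subsection{Counting points}

A variety is \emph{Hodge--Tate} if the weight graded pieces of its compactly
supported cohomology are sums of Tate structures. A variety with a finite
stratification by Hodge--Tate varieties is Hodge--Tate, and the property is
unaffected by adding or removing a factor $\CC^m$.

We say that an integer combination $\sum m_iX_i$ of varieties over $S$ has
\emph{zero count} if it has a model over a finitely generated subring of $\CC$
such that $\sum m_i\,\#X_{i,s}(\FF)=0$ for every point $s$ of the model of $S$
with values in a finite field $\FF$. When $S$ is a point, Katz' theorem
\cite[Appendix]{HRV} says that zero count implies $\sum m_i\,e(X_i)=0$.

\begin{prop}\label{prop:transfer}
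If $\sum m_iX_i$ has zero count and all the fibres of the maps $X_i\to S$ are
Hodge--Tate, then $f=\sum m_i[X_i]$ vanishes in $\KM{S}$.
\end{prop}

\begin{proof}
By noetherian induction we may suppose that $S$ is smooth and irreducible, of
dimension $n$, and that the cohomology groups of the fibres form variations of
mixed Hodge structure. A polarizable integral variation of type $(j,j)$ has
finite monodromy. So $f=\sum_jf_jq^j$, where the $f_j$ are virtual rational
characters of a finite quotient $\Gamma$ of $\pi_1(S)$.

Suppose that $f\neq0$, and let $j$ be the largest index with $f_j\neq0$. For a
representation $\mathbb L$ of $\Gamma$, the group $H^k_c(S,\mathbb L)$ has
weights at most $k$, and $H_c^{2n}(S,\mathbb L)=\mathbb L_\Gamma(-n)$. Hence the
coefficient of $(uv)^{2j+n}$ in $e(\int_Sf\otimes f)$ is
$|\Gamma|^{-1}\sum_{\gamma}f_j(\gamma)^2>0$. But $\int_Sf\otimes f$ is the class
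of $\sum m_im_k\,X_i\times_SX_k$, which has zero count. This contradicts Katz'
theorem.
\end{proof}

\begin{defn}
A sequence $(f_g)_{g\geq0}$ in $\KM{S}$ is \emph{of Frobenius type} if it is
annihilated by $\prod_{d\in\cD}(\sigma-d^2)$ for some finite $\cD\subseteq\cP$,
where $\sigma$ is the shift $f_g\mapsto f_{g+1}$.
\end{defn}

This property is preserved by sums, by $\ZZ[q]$-linear maps and by multiplying
$f_g$ by $q^{2mg}$ with $m\geq0$. It can be checked on the strata of a finite
stratification of $S$.

By a \emph{group over $S$} we mean an affine group scheme of finite type over $S$.
Its representation varieties are varieties over $S$. To prove that their classes
are of Frobenius type, noetherian induction allows us to suppose that $S$ is
irreducible and to shrink it. We may then extend to $S$ any finite number of
subgroups, quotients and decompositions of the generic fibre. We will do so
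freely, always with data that are independent of $g$.

\section{Reductive groups}\label{sec:reductive}

In this section, reductive groups are not assumed to be connected. We need this
generality, as well as families, because such groups appear as stabilizers in
Section \ref{sec:general}.

\subsection{Bruhat stratifications}

Let $H$ be a complex reductive group, $B=TU$ a Borel subgroup of $H^\circ$ and $N$
the normalizer of $T$ in $H$. For $n\in N$, let $\ell(n)$ be the number of
positive roots that $n$ makes negative. Every element of $H$ is uniquely of the
form $unu'$, with $n\in N$, $u\in U\cap nU^-n^{-1}$ and $u'\in U$, where $U^-$ is
opposite to $U$.

Call a map from a torus $\Theta$ to $N$ \emph{affine} if it is the product of a
constant and a homomorphism $\Theta\to T$. Products and inverses of affine maps
are affine. For affine maps $n_1,\dots,n_k$, set
\[
 Y(n_1,\dots,n_k)=\{(\tau,u_1,\dots,u_k)\in\Theta\times U^k\ :\
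 n_1(\tau)u_1\cdots n_k(\tau)u_k=1\}.
\]
The following lemma is a form of Deodhar's decomposition \cite{Deodhar}. The idea
of applying such decompositions to character varieties is due to Mellit
\cite{Mellit}.

\begin{lem}\label{lem:deodhar}
The variety $Y(n_1,\dots,n_k)$ is Hodge--Tate.
\end{lem}

\begin{proof}
The equation is invariant under cyclic rotation. Suppose that
$\ell(n_1n_2)=\ell(n_1)+\ell(n_2)$. Write $u_1=u'u''$ with
$u'\in U\cap n_1^{-1}Un_1$ and $u''\in U\cap n_1^{-1}U^-n_1$. Then
$n_1u'n_1^{-1}$ and $n_2^{-1}u''n_2$ lie in $U$, and can be absorbed in $u_k$ and
$u_2$. This gives
\begin{equation}\label{eq:merge}
 Y(n_1,n_2,n_3,\dots)\cong U\times Y(n_1n_2,n_3,\dots).
\end{equation}
Reading \eqref{eq:merge} backwards, we may suppose that each of $n_2,\dots,n_k$
either has length zero or is the standard representative of a simple reflection.

We now use induction on $k$. For $k=1$, the variety is empty or a coset of a
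closed subgroup of $\Theta$. For $k\geq2$, either \eqref{eq:merge} applies, or
$n_2=s_\alpha$ for a simple root $\alpha$ with $n_1\alpha<0$. In the second case
write $u_1=x_\alpha(z)u''$, where $u''\in U\cap s_\alpha Us_\alpha^{-1}$, and
absorb $u''$ in $u_2$. The locus $z=0$ is the product of an affine space and
$Y(n_1s_\alpha,n_3,\dots)$. For $z\neq0$ we have
\[
 x_\alpha(z)s_\alpha=x_{-\alpha}(z^{-1})\,\alpha^\vee(z)\,x_\alpha(-z^{-1}),
 \qquad n_1x_{-\alpha}(z^{-1})n_1^{-1}\in U.
\]
So this locus is the product of an affine space and
$Y(n_1\alpha^\vee(z),n_3,\dots)$, with parameter torus $\Theta\times\CC^*$.
\end{proof}

For $s\in T$, let $\cB_s=H^\circ\times^BsU$ and let $\mu_s:\cB_s\to H$ be the map
$[y,b]\mapsto yby^{-1}$.

\begin{prop}\label{prop:tate}
Let $X=H^{2g}\times\cB_{s_1}\times\dots\times\cB_{s_r}$ and
$\mu=\prod_i[a_i,b_i]\prod_j\mu_{s_j}(x_j):X\to H$. Then $\mu^{-1}(1)$ is
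Hodge--Tate. In particular, so is $\Rep{H}(\Sigma_g)$.
\end{prop}

\begin{proof}
We may suppose that $g+r>0$. The map $\mu_1$ is the Springer resolution. By the
decomposition theorem, $(\mu_1)_!\QQ$ has a shifted Tate twist of the skyscraper
at $1$ as a direct summand \cite{BM,Saito}. So, up to shift and twist, the
cohomology of $\mu^{-1}(1)$ is a summand of that of
$X\times_H\cB_1=H^\circ\times^B\mu^{-1}(U)$. This fibration is trivial over each
Bruhat cell of $H^\circ/B$. Hence it is enough to treat $\mu^{-1}(U)$.

Insert a variable element of $U$ after each of the $4g+r$ letters of the word
$\mu$, and let $Y\subseteq X\times U^{4g+r}$ be the locus where the new word
equals $1$. In each handle, the substitution $a=a'u_3u_2$,
$b=(u_3u_2u_1)^{-1}b'u_3$ gives
\[
 a\,u_1\,b\,u_2\,a^{-1}u_3\,b^{-1}u_4=[a',b']\,u_3u_2u_1u_4 .
\]
Next, move all the elements of $U$ to the end of the word, by conjugating the
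factors of $X$ that they cross. Solving for the last inserted element, we get
$Y\cong\mu^{-1}(U)\times U^{4g+r-1}$.

Now stratify $Y$ by the Bruhat cells of the $a_i$, of the $b_i$ and of the images
of the $x_j$ in $H^\circ/B$. On a stratum, write each $a_i$ and $b_i$ as $unu'$,
with $n$ in a fixed coset of $T$. Write also
$\mu_{s_j}(x_j)=u\,(ws_j)\,u''\,w^{-1}u^{-1}$, where $w\in N$ is fixed, $u$ ranges
over $U\cap wU^-w^{-1}$ and $u''$ over $U$. The factors $u^{\pm1}$ and
$u'^{\pm1}$ are absorbed in the inserted elements. The stratum becomes the
product of an affine space and a variety as in Lemma \ref{lem:deodhar}, with
$\Theta=T^{2g}$.
\end{proof}

\subsection{The recurrence for reductive groups}

The \emph{codegree} of an irreducible character $\chi$ of a finite group $\Gamma$
is $|\Gamma|/\chi(1)$.

\begin{lem}\label{lem:codegree}
Fix a root datum and an integer $m$. There is a finite set $\cD\subseteq\cP$ with
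the following property. If $H$ is a reductive group over a finite field $\FF$,
with this root datum and at most $m$ geometric components, then every codegree of
$H(\FF)$ equals $d(|\FF|)$ for some $d\in\cD$.
\end{lem}

\begin{proof}
If $\chi$ lies over a character $\chi'$ of a normal subgroup, Clifford theory
shows that the codegree of $\chi$ is that of $\chi'$ times a divisor of the index.
So we may suppose that $H$ is connected. Lusztig's Jordan decomposition
\cite[Section 2.6]{GM} gives $\chi(1)=|H^*(\FF):C(\FF)|_{p'}\,\psi(1)$. Here $C$
is the centralizer of a semisimple element of the dual group, and $\psi$ lies
over a unipotent character $\psi^\circ$ of $C^\circ(\FF)$. The order of
$C/C^\circ$ is bounded and prime to the characteristic $p$. Hence the codegree of
$\chi$ is that of $\psi^\circ$ times a bounded integer and a bounded power of
$|\FF|$.

There are finitely many possibilities for the root datum of $C^\circ$ with its
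Frobenius action. For each of them, the unipotent degrees are given by a finite
list of polynomials. Each polynomial is the inverse of a positive integer times a
monic divisor of the order polynomial of $C^\circ$, which lies in $\cP$
\cite[Chapter 4]{GM}.
\end{proof}

\begin{prop}\label{prop:reductive}
If $H$ is a group over $S$ with reductive fibres, then the sequence
$[\Rep{H}(\Sigma_g)]\in\KM{S}$ is of Frobenius type.
\end{prop}

\begin{proof}
After shrinking $S$, choose a model over which $H$ becomes, on a finite \'etale
cover, a disjoint union of translates of a split connected reductive group. Then
Lemma \ref{lem:codegree} provides one set $\cD$ for all the finite fibres. The
Frobenius formula
\[
 \#\Hom(\pi_1(\Sigma_g),\Gamma)=|\Gamma|\sum_\chi\big(|\Gamma|/\chi(1)\big)^{2g-2}
\]
shows that each term of $\prod_{d\in\cD}(\sigma-d^2)\,\Rep{H}(\Sigma_g)$ has zero
count, where $q$ stands for the affine line. Apply Propositions \ref{prop:tate}
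and \ref{prop:transfer}.
\end{proof}

\section{Arbitrary algebraic groups}\label{sec:general}

\subsection{Removing the unipotent radical}

We follow the pattern of Mackey's analysis of the representations of an algebraic
group (see \cite{Duflo}), carried out on representation varieties. As usual,
central extensions have to be included in the induction.

For a variety $X$ over $S$ with a regular function $\phi$, set
\[
 I(X,\phi)=q[\phi^{-1}(0)]-[X]\in\KM{S}.
\]
Over a finite field, this counts $\sum_{\psi\neq1}\sum_x\psi(\phi(x))$, where
$\psi$ runs over the additive characters. Suppose that $X\to Y$ is a torsor under
a vector bundle of rank $m$ and that $\phi$ is affine linear on its fibres. Let
$Y_0\subseteq Y$ be the locus over which $\phi$ is constant on the fibres, and let
$\phi_0$ be the induced function on $Y_0$. Then
\begin{equation}\label{eq:fourier}
 I(X,\phi)=q^m\,I(Y_0,\phi_0),
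\end{equation}
since the zero set is a bundle of hyperplanes over $Y-Y_0$. This identity also
holds in the Grothendieck ring of varieties.

A \emph{marked group} is a group $G$ over $S$ with a central closed subgroup
$\Ga$. Let $\mu_g:G^{2g}\to G$ be the product of commutators, and define
\[
 I_g(G)=q^{-2g}\,I\big(\mu_g^{-1}(\Ga),\mu_g\big).
\]
After stratifying $S$, the quotient $\bar G=G/\Ga$ exists, $\mu_g$ descends to a
map $\bar G^{2g}\to G$, and $I_g(G)=I(\Rep{\bar G}(\Sigma_g),\mu_g)$.

\begin{prop}\label{prop:affine}
For every marked group $G$, the sequence $I_g(G)$ is of Frobenius type.
Consequently, $[\Rep{H}(\Sigma_g)]$ is of Frobenius type for every affine
algebraic group $H$.
\end{prop}

\begin{proof}
The second assertion follows from the first, since
$I_g(\Ga\times H)=(q-1)[\Rep{H}(\Sigma_g)]$. For the first, we use induction on
the maximal dimension of the fibres of $G$, for all $S$ at once.

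If the generic fibre of $\bar G$ is reductive, the Levi decomposition gives
$G=\Ga\times\bar G$ after shrinking $S$, and Proposition \ref{prop:reductive}
applies. Otherwise, the centre of the unipotent radical of the generic fibre is a
non-zero representation of $\bar G$. Let $V$ be an irreducible subrepresentation,
of dimension $n>0$, and let $\tilde V$ be its preimage in $G$. The commutator of
$\tilde V$ is an invariant alternating form $\omega:V\times V\to\Ga$. By
irreducibility, $\omega$ is either zero or non-degenerate.

\emph{Case $\omega=0$.} Now $\tilde V$ is a vector group on which $G$ acts
linearly. Let $\Xi\to S$ be the affine space, of relative dimension $n$, of linear
forms $\xi$ on $\tilde V$ that restrict to the identity on $\Ga$. If $G_\xi$ is
the stabilizer of $\xi$, the groups $G_\xi/\ker\xi$ form a marked group $G'$ over
each stratum of some stratification of $\Xi$. Its fibres have smaller dimension
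than those of $G$, and $\bar G'_\xi=G_\xi/\tilde V$.

Consider $X=\{a\in\bar G^{2g}:\mu_g(a)\in\tilde V\}$ and the function
$\phi(a,\xi)=\xi(\mu_g(a))$ on $X\times_S\Xi$. It is independent of $\xi$ exactly
when $\mu_g(a)\in\Ga$. So \eqref{eq:fourier} gives
$I(X\times_S\Xi,\phi)=q^nI_g(G)$.

On the other hand, $X\to\Rep{G/\tilde V}(\Sigma_g)$ is a torsor under $V^{2g}$. On
the fibre over $\rho$, the map $\mu_g$ is affine linear. Its linear part is
induced by the differential $\tilde V^{2g}\to\tilde V$ of the cellular cochain
complex of $\Sigma_g$ with coefficients in $\rho$. By Poincar\'e duality, the
cokernel of this differential is the space of coinvariants of $\rho$. Hence $\phi$
is constant on the fibre over $(\rho,\xi)$ exactly when $\rho$ fixes $\xi$, and
its value is then the product of commutators in $G'_\xi$. A second application of
\eqref{eq:fourier} yields
\begin{equation}\label{eq:abelian}
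 I_g(G)=q^{(2g-1)n}\,(\Xi\to S)_!\,I_g(G'),
\end{equation}
and we conclude by induction.

\emph{Case $\omega$ non-degenerate.} Now $n$ is even and $\tilde V$ is a
Heisenberg group. Choose a complement of the centre in its Lie algebra, identify
it with $V$, and let $G'\subseteq G$ be its stabilizer. Conjugation by $V$ is
simply transitive on the set of complements. So $G'$ is a marked group of smaller
dimension, $\bar G=V\rtimes\bar G'$, and $G'$ acts on $\tilde V$ through $\Sp(V)$.
It suffices to prove that
\begin{equation}\label{eq:heisenberg}
 I_g(G)=q^{gn}\,I_g(G').
\end{equation}

We prove \eqref{eq:heisenberg} over the base $\Rep{\bar G'}(\Sigma_g)$, by means of
Proposition \ref{prop:transfer}. For a point $a$ of this base and $v\in V^{2g}$ we
have $\mu_g(va)=\nu_a(v)\mu_g(a)$, where $\nu_a(v)\in\tilde V$ is the product of
commutators of $va$ computed in $\tilde V\rtimes\Sp(V)$. It is a product of
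exponentials of linear functions of $v$. So the fibre
$\{v:\nu_a(v)\in\Ga\}$ of $\Rep{\bar G}(\Sigma_g)$ is a vector space, on which
$\nu_a$ has degree at most two. Affine quadrics are Hodge--Tate, so all the fibres
that occur in \eqref{eq:heisenberg} are Hodge--Tate. It remains to show that
\begin{equation}\label{eq:gauss}
 \sum_{v\,:\,\nu_a(v)\in\Ga}\psi(\nu_a(v))=|\FF|^{gn}
\end{equation}
over every finite field $\FF$ of characteristic greater than $3$, for every
$\psi\neq1$.

Let $\varpi$ be the Weil representation of $\tilde V(\FF)\rtimes\Sp(V)(\FF)$ with
central character $\psi$ \cite{Gerardin}. It has dimension $m=|\FF|^{n/2}$, and the
operators $\varpi(v)$, for $v\in V(\FF)$, form an orthogonal basis of its
endomorphisms. Hence, for every endomorphism $E$,
\[
 \sum_v\varpi(v)E\varpi(v)^{-1}=m\tr(E),\qquad
 \sum_v\tr(\varpi(v)E)\,\varpi(v)^{-1}=mE .
\]
Therefore, for $b,b'\in\Sp(V)(\FF)$,
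\[
 \sum_{v,v'}\varpi([vb,v'b'])=m\sum_{v'}\tr\varpi(v'b')\,\varpi(v'b')^{-1}
 =m^2\,\mathrm{Id}.
\]
Multiplying $g$ such identities gives
$\sum_v\varpi(\nu_a(v))=|\FF|^{gn}\,\mathrm{Id}$. On $\tilde V(\FF)$, the character
of $\varpi$ equals $m\psi$ on the centre and vanishes elsewhere. Taking traces, we
obtain \eqref{eq:gauss}.
\end{proof}

\begin{ex}\label{ex:elliptic}
Let $b:\CC^3\times\CC^3\to\CC^3$ be a bilinear map such that $\det(\xi\circ b)=0$
defines a smooth plane cubic $E$. Let $G=\CC^9$ with the product
$(x,y,z)(x',y',z')=(x+x',y+y',z+z'+b(x,y'))$. Using \eqref{eq:fourier} twice and
stratifying by the rank of $\xi\circ b$, we find
\[
 q^3\,[\Rep{G}(\Sigma_g)]=q^{18g}+(q-1)[E]\,q^{14g}+(q-1)(q^2+q+1-[E])\,q^{12g}.
\]
So the coefficients need not be of Tate type, although the eigenvalues are.
\end{ex}

\subsection{Non-affine groups}

The idea here is to replace the abelian variety by an algebraic torus of the same
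homotopy type.

\begin{prop}\label{prop:closed}
For every complex algebraic group $G$ there is a finite set $\cD\subseteq\cP$ such
that $\prod_{d\in\cD}(\sigma-[A_G]^2d^2)$ annihilates the sequence
$[\Rep{G}(\Sigma_g)]$.
\end{prop}

\begin{proof}
Let $\Gamma=G/G^\circ$. By the theorems of Chevalley and Rosenlicht (see
\cite{Brion}), the kernel $G_{\mathrm{aff}}$ of $G^\circ\to A_G$ is affine, and
there is a connected central subgroup $C$ of $G^\circ$, normal in $G$, that
surjects onto $A_G$. The group $A_G$ is divisible and $H^2(\Gamma,A_G)$ is killed
by $|\Gamma|$. So $G/G_{\mathrm{aff}}$ has a finite subgroup surjecting onto
$\Gamma$. Its preimage $H\subseteq G$ is affine, and
\[
 G=(C\rtimes H)/E,\qquad E=C\cap H .
\]
Here $H$ acts on $C$ through $\Gamma$, and $A'=C/E$ is isogenous to $A_G$.

Write $E=E_m\times E_u$, with $E_m$ diagonalizable and $E_u$ a vector group. Let
$C_c$ be the maximal compact subgroup of $C$. It surjects onto $A'$, because
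$\pi_1(C_c)=\pi_1(C)\to\pi_1(A')$ has finite cokernel. Let $C^\flat$ be the
product of $E_u$ and the complexification of $C_c$. It contains $E$, since $E_m$
is the complexification of $C_c\cap E$. We obtain an affine group
\[
 G^\flat=(C^\flat\rtimes H)/E .
\]
The quotient $T=C^\flat/E$ is an algebraic torus with maximal compact subgroup
$A'$. As a real Lie group, $G$ is the preimage of $A'\rtimes\Gamma$ under
$G^\flat\to T\rtimes\Gamma$. The preimage of a finite subgroup of
$A'\rtimes\Gamma$ is a finite union of cosets of $H\cap G^\circ$, so it has the
same algebraic structure in $G$ and in $G^\flat$.

Fix $\rho:\pi=\pi_1(\Sigma_g)\to\Gamma$, with image $\Delta$. Let $X_\rho$ and
$X^\flat_\rho$ be the varieties of its lifts to $G$ and to $G^\flat$. They map to
the groups of cocycles,
\[
 p:X_\rho\to\cC=Z^1(\pi,A'),\qquad p^\flat:X_\rho^\flat\to\cC^\flat=Z^1(\pi,T).
\]
Topologically, $p$ is the restriction of $p^\flat$ to the maximal compact subgroup
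$\cC$ of $\cC^\flat$. Choose a torsion point $z$ in each component of $\cC$. The
fibres of $p$ and $p^\flat$ over $z$ are the same algebraic variety $X_z$.

The group $J=Z^1(\pi,C)^\circ$ acts on $X_\rho$. It surjects onto $\cC^\circ$,
because $\operatorname{Lie}C\to\operatorname{Lie}A'$ has a $\Gamma$-equivariant
section. If $J_0$ is the kernel, the part of $X_\rho$ over the component of $z$ is
$J\times^{J_0}X_z$. The cohomology of its fibres becomes a constant variation on
the finite cover $J/J_0^\circ$ of $\cC^\circ$. The deck transformations are
translations, so they act trivially on the cohomology of this cover. By the Leray
spectral sequence, the class of this part is $[\cC^\circ]\,n_z$, where $n_z\in R$
is the class of the monodromy invariants in $H^\bullet_c(X_z)$. The same argument
applies to $p^\flat$. It gives the same $n_z$, since $\cC\subseteq\cC^\flat$ is a
homotopy equivalence.

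The group $\cC$ is the kernel of the differential $A'^{2g}\to A'$, whose image is
$A_\Delta=\sum_{\gamma\in\Delta}(\gamma-1)A'$. Let $l=\dim A_G$, and let $n_g$ be
the sum of the $n_z$ over all $z$ and all $\rho$ with image $\Delta$. Summing over
these $\rho$, we get
\begin{equation}\label{eq:compare}
 [A_\Delta]\sum_\rho[X_\rho]=[A_G]^{2g}n_g,\qquad
 (q-1)^{2\dim A_\Delta}\sum_\rho[X^\flat_\rho]=(q-1)^{4lg}n_g .
\end{equation}
Apply Proposition \ref{prop:affine} to the preimages in $G^\flat$ of the subgroups
of $\Delta$. By M\"obius inversion, the second sequence in \eqref{eq:compare} is of
Frobenius type. Hence $n_g=\sum_da_d\,(d/(q-1)^{2l})^{2g}$, with
$a_d\in R\otimes_{\ZZ[q^{\pm1}]}\QQ(q)$.

Each summand is a $\QQ(q)$-linear combination of finitely many shifts $n_{g+i}$,
with coefficients independent of $g$. Its pole at $q=1$ therefore has bounded
order, which forces $(q-1)^{2l}$ to divide $d$ whenever $a_d\neq0$. So $(n_g)$ is
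of Frobenius type. Since $R$ is a domain, the result follows from the first
identity in \eqref{eq:compare} after summing over $\Delta$.
\end{proof}

\section{The TQFT for surfaces}\label{sec:tqft}

\subsection{Finite generation}

\begin{thm}\label{thm:main}
Let $G$ be a complex algebraic group. There is a finite set $\cD\subseteq\cP$ such
that the polynomial $P(x)=\prod_{d\in\cD}(x-[A_G]^2d^2)$ satisfies
\[
 P(h)=0,\qquad\kappa\,P(\kappa^2)=0 .
\]
The $R$-modules $\cW_G$ and $R[h,\kappa]$ are finitely generated. For every
parabolic structure $Q$ there are elements $a_d,b_d,b'_d$ of the fraction field of
$R$ such that, for all $g\geq0$ and $k\geq1$,
\[
 [\Rep{G}(\Sigma_g,Q)]=\sum_{d\in\cD}a_d\,([A_G]d)^{2g},\qquad
 [\Rep{G}(N_k,Q)]=\sum_{d\in\cD}\big(b_d+(-1)^kb'_d\big)([A_G]d)^{k}.
\]
\end{thm}

\begin{proof}
Take $\cD$ from Proposition \ref{prop:closed} and set $f=P(h)$. By
\eqref{eq:surfaces} we have $\varepsilon(h^gf)=0$ for all $g$, so
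$\varepsilon(ff)=0$. As $\bar f=f$, equation \eqref{eq:pairing} and Proposition
\ref{prop:aniso} give $f=0$.

By Dyck's theorem, the words $x^2y^2z^2$ and $x^2[y,z]$ differ by an automorphism
of the free group. Thus $\kappa^3=\kappa h$, and
$\kappa P(\kappa^2)=\kappa P(h)=0$. Hence the commuting elements $h$, $[G]h$ and
$\kappa$ are integral over $R$. The polynomials $P(x)$ and $xP(x^2)$ have simple
roots, so the closed formulas follow from \eqref{eq:surfaces}.
\end{proof}

\begin{rmk}
The coefficients $a_d$ are determined by the surfaces of genus less than $|\cD|$.
For $G=\SL_2(\CC)$ one can take
$\cD=\{q^3-q,\ q^2-1,\ q(q\pm1),\ 2q(q\pm1)\}$. These six polynomials account for
the exponential terms in the formulas of \cite{MM,Thesis}.
\end{rmk}

\subsection{A monoidal TQFT}

Khovanov, Ostrik and Kononov \cite{KOK} observed that a sum of geometric
progressions is the invariant of a TQFT with values in Deligne categories. Czenky
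\cite{Czenky} treated the unoriented case. Theorem \ref{thm:main} is the input
that their construction needs.

For $t\in\KK^*$, let $\cT(t)$ be the category of representations of the symmetric
group $S_t$. It is the usual one if $t$ is a positive integer, and Deligne's
interpolation \cite{Deligne} otherwise. It is a semisimple rigid symmetric tensor
category. It contains a commutative Frobenius algebra $X_t$ whose handle operator
is the identity, whose value on the sphere is $t$, and for which
$\Hom(\mathbf 1,X_t)$ is spanned by the unit.

\begin{thm}\label{thm:monoidal}
For every complex algebraic group $G$ there are a finite Deligne product $\cT$ of
categories $\cT(t)$ and a symmetric monoidal functor $\hat Z_G:\Bdp{2}\to\cT$ such
that
\[
 \hat Z_G(W,A)=[\Rep{G}(W)]\,[G]^{|A|-1}
\]
for every closed connected surface $W$, orientable or not. Moreover,
$\Hom(\mathbf 1,\hat Z_G(S^1,\star))\cong R[h,\kappa]\otimes_R\KK$.
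\end{thm}

\begin{proof}
By \cite{TT}, and \cite{Czenky} for a general target, an unoriented TQFT for
surfaces amounts to the following data: a commutative Frobenius algebra $X$, with
product $m$ and coproduct $\Delta$, an involution $\varphi$ of this Frobenius
algebra, and a crosscap $\theta:\mathbf 1\to X$. They must satisfy
$\varphi(\theta x)=\theta x$ and $m(\varphi\otimes1)\Delta(1)=\theta^2$.

The relations $P(h)=0$ and $\kappa^3=\kappa h$ show that $R[h,\kappa]$ is split
semisimple over the fraction field of $R$. Its primitive idempotents $e_i$ satisfy
$he_i=d_i^2e_i$ and $\kappa e_i=\nu_id_ie_i$, with $d_i\in[A_G]\cD$ and
$\nu_i\in\{0,\pm1\}$. Set
\[
 t_i=\varepsilon(e_i)\,d_i^2/[G].
\]
This is non-zero by Proposition \ref{prop:aniso}, because $e_i=e_i\bar e_i$.

If $\nu_i\neq0$, take $X_{t_i}\in\cT(t_i)$ with $\varphi=1$. If $\nu_i=0$, take
$X_{t_i/2}\boxtimes X_2\in\cT(t_i/2)\boxtimes\cT(2)$, and let $\varphi$ exchange
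the two coordinates of $X_2=\KK^2$. In both cases, divide the counit by $d_i^2$,
multiply the coproduct by $d_i^2$, and let $\theta$ be $\nu_id_i$ times the unit.
The two relations hold, since $m(\varphi\otimes1)\Delta(1)$ equals $d_i^2$ in the
first case and $0$ in the second.

Let $X$ be the direct sum of these algebras in the product $\cT$ of their
categories. Their units form a basis of $\Hom(\mathbf 1,X)$, which we identify
with the $e_i$. The resulting TQFT has the values
\[
 \sum_it_id_i^{2g-2}=\frac{\varepsilon(h^g)}{[G]}\ \text{ on }\Sigma_g,\qquad
 \sum_it_i\nu_i^kd_i^{k-2}=\frac{\varepsilon(\kappa^k)}{[G]}\ \text{ on }N_k .
\]
Finally, for a bordism $(W,A):(M_1,A_1)\to(M_2,A_2)$, multiply the morphism
attached to $W$ by $[G]^{|A|-|A_2|}$. This exponent is additive under composition
and disjoint union, so we obtain the desired functor.
\end{proof}

\subsection{Parabolic case}

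Theorem \ref{thm:main} controls the genus for a fixed set of punctures. We now let
the number of punctures grow. For a finite set $\Lambda$ of conjugacy classes, let
$\cW_{G,\Lambda}$ be the smallest submodule of $\KM{G}$ that contains $Z_G(D)(1)$
and is stable under $Z_G(L)$ and the $Z_G(L_\lambda)$, $\lambda\in\Lambda$. It is
the $R$-algebra generated by $[G]h$ and the $[G]c_\lambda$.

In this subsection $G$ is connected and reductive, with Weyl group $\mathsf W$,
and we keep the notation of Section \ref{sec:reductive}.

\begin{lem}\label{lem:punctures}
For any conjugacy classes $\lambda_1,\dots,\lambda_r$ we have
$\varepsilon(c_{\lambda_1}\cdots c_{\lambda_r})\in\ZZ[q]$.
\end{lem}

\begin{proof}
Let $\lambda$ be the class of an element with Jordan decomposition $su$, where
$s\in T$. We claim that $\QQ_\lambda$, extended by zero, is obtained from
$(\mu_s)_!\QQ$ by shifts, Tate twists, cones and direct summands. These
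operations preserve the property of having Hodge--Tate cohomology. So the lemma
follows from Proposition \ref{prop:tate} by applying the claim to each puncture
in turn.

Let $M$ be the connected centralizer of $s$, with unipotent variety $\mathcal N$.
Since $sU=B\times^{B\cap M}s(U\cap M)$, the map $\mu_s$ factors through the map
$p:\cB_s\to G\times^Ms\mathcal N$ induced by the Springer resolution of $M$. The
target has finitely many orbits $O$. We use three facts from Springer theory.
\begin{itemize}
\item $p_!\QQ$ is the sum of the intersection complexes of the local systems
formed by the top cohomology of the fibres over the orbits \cite{BM}.
\item The cohomology of the fibres is spanned by algebraic cycles \cite{DLP}.
\item Every irreducible constituent of any $R^kp_!\QQ|_O$ also occurs in the top
degree \cite[Theorem 24.8]{Lusztig}.
\end{itemize}
Let $\mathbb L$ be such a constituent. Up to twist and shift, its intersection
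complex is a summand of $p_!\QQ$. This complex differs from the extension by zero
of $\mathbb L$ by twists of constituents on smaller orbits. By induction on
$\dim O$, the extension by zero of $\mathbb L$ is obtained from $p_!\QQ$ by the
allowed operations. This applies to $\QQ_O$, which occurs in degree $0$. The orbit
of $[1,su]$ is a finite \'etale cover of $\lambda$, so the claim follows by pushing
forward to $G$ and taking a summand.
\end{proof}

\begin{thm}\label{thm:parabolic}
Let $G$ be connected and reductive. The module $\cW_{G,\Lambda}$ is finitely
generated if and only if the semisimple part of every $\lambda\in\Lambda$ has
finite order. In that case there are finitely many $d_i\in\cP$ and
$a_i,\omega_{i,\lambda}\in\KK$ such that, whenever $Q$ has $r_\lambda$ punctures
of holonomy $\lambda$ for each $\lambda\in\Lambda$,
\[
 [\Rep{G}(\Sigma_g,Q)]=\sum_ia_i\,d_i^{2g}\prod_{\lambda\in\Lambda}
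 \omega_{i,\lambda}^{\,r_\lambda}\qquad(\text{with }0^0=1).
\]
\end{thm}

\begin{proof}
Fix $\lambda\in\Lambda$ and write $c=c_\lambda$.

\emph{Finite order.} Suppose that $x^m$ is unipotent for $x\in\lambda$, and choose
a model of $\lambda\subseteq G$ with the same property. Over a finite field $\FF$,
the characteristic function $1_\lambda$ acts on an irreducible character $\chi$ by
the scalar $|G(\FF)|\langle\chi,1_\lambda\rangle/\chi(1)$. We first bound the
number of these scalars independently of $\FF$.

By a theorem of Geck \cite[Section 2.7]{GM}, $1_\lambda$ is a linear combination of
Deligne--Lusztig characters $R_{T'}^\theta$. Distinct ones are orthogonal, so
\[
 \langle\chi,1_\lambda\rangle=\sum
 \frac{\langle\chi,R_{T'}^\theta\rangle\,\langle R_{T'}^\theta,1_\lambda\rangle}
 {\langle R_{T'}^\theta,R_{T'}^\theta\rangle}.
\]
The denominators are positive integers not exceeding $|\mathsf W|$. By Bessel's
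inequality, the squares of the integers $\langle\chi,R_{T'}^\theta\rangle$ add up
to at most $|\mathsf W|$. By the character formula \cite[Section 2.2]{GM},
$\langle R_{T'}^\theta,1_\lambda\rangle$ depends only on the torus $T'$ and on the
restriction of $\theta$ to its $m$-torsion. There are boundedly many such pairs up
to conjugacy. Together with Lemma \ref{lem:codegree}, this bounds the number of
scalars by some $k$.

Hence the convolution powers of $1_\lambda$ of exponents $0,\dots,k$ are linearly
dependent over every $\FF$. The Gram determinant
$\det(\varepsilon(c^i\bar c^{\,j}))_{0\leq i,j\leq k}$ thus has zero count. Its
entries lie in $\ZZ[q]$ by Lemma \ref{lem:punctures}, so it vanishes by Katz'
theorem. We obtain $f=\sum p_ic^i$, with $p_i\in\ZZ[q]$ not all zero, such that
$\varepsilon(f\bar f)=0$. By Proposition \ref{prop:aniso}, $f=0$.

So $\ZZ[q^{\pm1}][c]$ is a submodule of finite rank of a free
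$\ZZ[q^{\pm1}]$-module. It lies in the span of finitely many basis elements, hence
it is finitely generated and $c$ is integral. If this holds for every
$\lambda\in\Lambda$, Theorem \ref{thm:main} shows that $\cW_{G,\Lambda}$ is
finitely generated.

Moreover, $\cW_{G,\Lambda}$ has no nilpotents. Indeed, if $ff=0$, then
$(f\bar f)(f\bar f)=0$, and Proposition \ref{prop:aniso} gives first $f\bar f=0$
and then $f=0$. So $\cW_{G,\Lambda}\otimes_R\KK$ is a finite product of copies of
$\KK$, and the formula follows from \eqref{eq:surfaces}.

\emph{Infinite order.} For $f\in\KM{G}$, restrict $f$ to $B$, push it forward to
$T$, and keep only the simple constituents supported at points. This defines an
$R$-linear map $\tau:\KM{G}\to\bigoplus_{t\in T}R$. The element $\tau(c^n)$ is
computed from
\[
 X=\{(x_1,\dots,x_n)\in\lambda^n:x_1\cdots x_n\in B\}\longrightarrow T .
\]
Consider the stratum of $X$ on which $x_1,\dots,x_{j-1}\in B$ and
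$x_j^{-1}\in BwB$, with $1\neq w\in\mathsf W$. Simultaneous conjugation by $U$ does
not change the map to $T$. It identifies the stratum with the product of an affine
space and the locus where $x_j\in Bw^{-1}$. On this locus,
$x_{j+1}\cdots x_n\in wB$. Conjugating $x_j$ alone by $y\in T$ therefore preserves
the locus, and multiplies the map to $T$ by $y\,w^{-1}(y)^{-1}$. So the direct
image is invariant under translation by a torus of positive dimension, and it has
no constituent supported at a point.

Only $(\lambda\cap B)^n$ contributes to $\tau(c^n)$. The image of $\lambda\cap B$
in $T$ is finite and non-empty. If $t$ lies in it, the component of $\tau(c^n)$ at
$t^n$ is the class of a non-empty variety, so it is non-zero. When the semisimple
part of $\lambda$ has infinite order, the $t^n$ are distinct. Then
$\tau(\cW_{G,\Lambda})$ is not finitely generated.
\end{proof}

\section{Limits of the finiteness theorem}\label{sec:limits}

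\subsection{Higher dimensions}

For finite $G$, a monoidal TQFT with the values \eqref{eq:value} exists in all
dimensions. It is the untwisted Dijkgraaf--Witten theory \cite{DW}, rescaled as in
the proof of Theorem \ref{thm:monoidal}. For $n=1$ and any $G$, it is enough to
rescale the trivial theory. The remaining cases are excluded by the following
result.

\begin{thm}\label{thm:higher}
Let $n\geq3$ and $\dim G>0$. There are a closed manifold $M$ and bordisms
$W_i:\emptyset\to(M,\star)$, $i\geq1$, whose images under any functor from
$\Bdp{n}$ to a $\KK$-linear category with the values \eqref{eq:value} are linearly
independent. In particular, the $Z_G(W_i)(1)$ span a module of infinite rank.
\end{thm}

\begin{proof}
For $n=3$, let $M$ be the torus, which bounds a solid torus. For $n\geq4$, let $M$
be the connected sum of two copies of $S^1\times S^{n-2}$, which bounds the
boundary connected sum of $S^1\times D^{n-1}$ and $D^2\times S^{n-2}$. In both
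cases $\pi_1(M)$ has two standard generators $x,y$, and the filling kills $y$.
After Dehn twists or handle slides, we get fillings $W_i$ that impose the relation
$y=x^i$. Then $\pi_1(W_i\cup_MW_j)=\ZZ/(i-j)$.

It suffices to show that, for every $k$, the classes of
$X_{ij}=\{a\in G:a^{i-j}=1\}$, $1\leq i,j\leq k$, form a non-singular matrix. The
polynomial $e(X_{ij})$ has degree at most $\dim G$ in each variable. Its
coefficient of $(uv)^{\dim G}$ is the number of components of $G$ contained in
$X_{ij}$. For a fixed component, this inclusion is an equivalence relation on the
indices, so it contributes a positive semidefinite matrix. The component
$G^\circ$ contributes the identity matrix. Hence the matrix of top coefficients is
positive definite, and $\det(e(X_{ij}))\neq0$.
\end{proof}

\subsection{The Grothendieck ring of varieties}

The element $h$ and the module $\cW_G$ also make sense in the Grothendieck group
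$\KVar_{/G}$ of varieties over $G$, which is a module over $\KVar_\CC$. In this
subsection $q$ denotes the class of the affine line. Formula \eqref{eq:abelian}
shows that powers of non-split tori occur in $h^g$. Rational cohomology sees only
finitely many Galois representations in these powers, but cohomology modulo $2$
can see infinitely many. Invariants of this kind were introduced by Ekedahl
\cite{Ekedahl}, and the irregular behaviour of tori split by biquadratic
extensions was exploited by Scavia \cite{Scavia}.

\begin{thm}\label{thm:counter}
Let $G=V\rtimes\SL_4(\CC)$, where $V=\mathfrak{sl}_4$ is the adjoint
representation. No finitely generated $\KVar_\CC$-submodule of $\KVar_{/G}$
contains all the $[G]^gh^g$. This remains true after inverting $q$ and all the
$q^m-1$.
\end{thm}

\begin{proof}
Let $F=\CC(x,y)$ and $F'=F(\sqrt x,\sqrt y)$, with Galois group
$\Gamma=(\ZZ/2)^2$. Multiplication by $\sqrt x+\sqrt y$ on $F'\cong F^4$ has trace
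zero, so it defines an element $\xi\in V^*(F)$ through the trace form. Its
stabilizer in $\SL_4$ is the norm one torus $T$ of $F'/F$. Define a
$\KVar_\CC$-linear map
\[
 \Phi:\KVar_{/G}\to\KVar_F,\qquad
 [\phi:X\to G]\mapsto I\big(\phi^{-1}(V)_F,\ \xi\circ\phi\big).
\]
For $\phi=\mu_g$ we have $\phi^{-1}(V)=V^{2g}\times\Rep{\SL_4}(\Sigma_g)$. As in the
proof of \eqref{eq:abelian}, the function $\xi\circ\phi$ is linear on $V^{2g}$, and
it vanishes there exactly over the representations that fix $\xi$. So
\eqref{eq:fourier} gives
\begin{equation}\label{eq:torus}
 \Phi(h^g)=(q-1)\,q^{30g}\,[T]^{2g}.
\end{equation}

Let $\mathcal G$ be the free abelian group on the indecomposable finite continuous
$\FF_2[\mathrm{Gal}(\bar F/F)]$-modules. It is a ring under tensor product. By
Bittner's theorem \cite{Bittner}, $\KVar_F$ is presented by the smooth projective
varieties and the blow-up relations. The blow-up and K\"unneth formulas therefore
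give a ring homomorphism
\[
 \beta:\KVar_F\to\mathcal G[t],\qquad
 \beta(X)=\sum_i[H^i(X_{\bar F},\FF_2)]\,t^i\quad\text{for $X$ smooth projective.}
\]
It sends $\KVar_\CC$ into $\ZZ[t]$ and $q$ to $t^2$. Hence the image under
$\beta\Phi$ of a finitely generated module involves only finitely many
indecomposables, even after the stated localization. By \eqref{eq:torus}, it is
enough to show that the powers $\beta(T)^{2g}$ involve infinitely many.

The torus $T$ is the twist by $F'/F$ of the diagonal torus $T_0\subseteq\SL_4(\CC)$,
on which $\Gamma$ permutes the four coordinates regularly. Its cocharacter lattice
is the root lattice of type $A_3$. The twelve roots form three free
$\Gamma$-orbits, and their convex hull is a cuboctahedron. In each square face, the
ends of a diagonal belong to the same orbit, and the two diagonals belong to
different orbits. Rescale the three orbits by distinct rational factors close to
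$1$. Each square then folds into two triangles. Three linearly independent roots
always form a basis of the lattice. So the fan over the faces defines a smooth
projective toric variety $X_0\supseteq T_0$ with an action of $\Gamma$.

Let $\Omega^m$, for $m\in\ZZ$, be the syzygies of the trivial
$\FF_2[\Gamma]$-module. The module $\Omega^m$ is indecomposable of dimension
$2|m|+1$, its dual is $\Omega^{-m}$, and
$\Omega^m\otimes\Omega^{m'}\cong\Omega^{m+m'}$ up to free summands. The character
lattice of $T_0$ reduces modulo $2$ to $\FF_2[\Gamma]/\FF_2=\Omega^{-1}$. The
presentation of the Picard group by the twelve toric divisors gives
\[
 0\longrightarrow\Omega^{-1}\longrightarrow\FF_2[\Gamma]^3\longrightarrow
 H^2(X_0,\FF_2)\longrightarrow0 .
\]
So, up to free summands, $H^2(X_0,\FF_2)=\Omega^{-2}$ and, by duality,
$H^4(X_0,\FF_2)=\Omega^2$.

The lattice has no non-zero $\Gamma$-invariant vector, so no non-zero cone is
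stable under $\Gamma$. Thus $X_0-T_0$ is a disjoint union of $\Gamma$-varieties
induced from proper subgroups. By equivariant compactification and resolution, the
image of its twist under $\beta$ involves only modules induced from proper
subgroups. These are sums of the modules $\FF_2[\Gamma/\Gamma']$ with
$\Gamma'\neq\Gamma$, which span an ideal $\mathcal J$ in the subring of
$\Gamma$-modules. Therefore
\[
 \beta(T)\equiv1+\Omega^{-2}t^2+\Omega^2t^4+t^6\pmod{\mathcal J}.
\]
It follows that $\Omega^{4g}$ occurs in $\beta(T)^{2g}$ with coefficient $t^{8g}$.
These modules are pairwise distinct.
\end{proof}

\begin{rmk}
The localization in Theorem \ref{thm:counter} is the one that produces the
Grothendieck ring of stacks \cite{Ekedahl}. Pulling back along $G\to[G/G]$, we see
that the finite generation hypothesis of \cite{GHV} fails for this group.
\end{rmk}

\section*{Future work}

Two questions are left open. First, the group of Theorem \ref{thm:counter} is not
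reductive. We do not know whether finite generation holds over the Grothendieck
ring of varieties for all connected reductive groups. Second, Theorem
\ref{thm:main} allows arbitrary groups and holonomies, but Theorem
\ref{thm:parabolic} describes the dependence on the number of punctures only for
connected reductive groups. It would be interesting to find the corresponding
criterion in general.

\end{document}
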